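\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A short proof of generic uniqueness conditions for the canonical polyadic decomposition and INDSCAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, over the real and the complex numbers, of the bound of Domanov and De Lathauwer for generic uniqueness of the canonical polyadic decomposition (CPD). The bound says that a certain linear system has more unknowns than equations. A solution yields a product of a linear and a bilinear form whose gradient vanishes at every rank-$1$ term, and these products identify the terms of any other decomposition one at a time. Beyond linear algebra, the only quoted fact is Jacobi's criterion for algebraic dependence. The same argument proves, and relaxes, the two companion bounds for INDSCAL.
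\end{abstract}

\section{Introduction}

\subsection{Basic definitions}
Let $\F$ be $\mathbb R$ or $\mathbb C$. For matrices $\mb A\in\F^{I\times R}$, $\mb B\in\F^{J\times R}$, $\mb C\in\F^{K\times R}$ with columns $\mb a_i$, $\mb b_i$, $\mb c_i$, put
\[
[\mb A,\mb B,\mb C]_R=\sum_{i=1}^R\mb a_i\circ\mb b_i\circ\mb c_i\in\F^{I\times J\times K},
\]
where $\circ$ is the outer product. An expression of a tensor as a sum of nonzero outer products is a \emph{polyadic decomposition} (PD). A shortest PD is a \emph{CPD}, and its length is the \emph{rank}. For tensors with symmetric frontal slices (SFS), admitting only terms $\mb a\circ\mb a\circ\mb c$ gives the \emph{SFS-PD}, the \emph{SFS-rank}, and the \emph{SFS-CPD}, also called INDSCAL. We write $k_{\mb A}$ for the largest $k$ such that every $k$ columns of $\mb A$ are linearly independent.

A statement holds for \emph{generic} values of its parameters if it holds outside the zero set of a nonzero polynomial. Such a zero set has Lebesgue measure zero over both fields. Finitely many generic statements hold simultaneously for generic parameters.

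\begin{definition}
The CPD of an $I\times J\times K$ tensor of rank $R$ is \emph{generically unique} if, for generic $(\mb A,\mb B,\mb C)$, every PD of $[\mb A,\mb B,\mb C]_R$ with at most $R$ terms consists of the $R$ terms $\mb a_i\circ\mb b_i\circ\mb c_i$. Generic uniqueness of the SFS-CPD is defined likewise, with generic $(\mb A,\mb C)$ and SFS-PDs of $[\mb A,\mb A,\mb C]_R$.
\end{definition}

\subsection{Earlier results for the CPD}
Let $2\le I\le J\le K\le R$. Kruskal's theorem \cite{Kruskal} gives generic uniqueness for $2R\le I+J+K-2$. Our subject is the following bound, which is the main result of Domanov and De Lathauwer \cite{DD}.

\begin{proposition}[{\cite[Proposition 1.6]{DD}}]\label{prop:cpd}
Let $2\le I\le J\le K\le R$ and
\begin{equation}\label{eq:root}
R\le\frac{I+J+2K-2-\sqrt{(I-J)^2+4K}}{2},
\end{equation}
or equivalently, with $r=R-K+1$,
\begin{equation}\label{eq:main}
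r<I,\qquad K\le (I-r)(J-r).
\end{equation}
Then generic uniqueness holds for the CPD of $I\times J\times K$ tensors of rank $R$.
\end{proposition}

Both \eqref{eq:root} and \eqref{eq:main} say that $r$ is at most the smaller root $t$ of $(I-t)(J-t)=K$. The parameter $m$ of \cite{DD} is $r+1$.

The proof in \cite{DD} starts from a deterministic uniqueness theorem \cite[Proposition 1.22]{PartII}. That theorem rests on the theory of \cite{PartI,PartII}, which obtains uniqueness of one factor matrix from Kruskal's permutation lemma and then extends it to the other two. Its hypotheses are verified in \cite{DD} by means of the generic rank of a Khatri--Rao product, a rational parameterization of the exceptional set, and the fiber dimension theorem.

We know of no other proof of the full statement. The proofs of Kruskal's theorem in \cite{LP,BL} avoid the permutation lemma, but for generic tensors they give Kruskal's bound. The computer verification in \cite{COV} covers $IJK\le15000$. The geometric bounds of \cite{Strassen,CO,BCO}, and those that \cite{BC} derives with the help of \cite{MM}, are much stronger than \eqref{eq:root} for large, nearly cubical tensors, but they do not contain it. For instance, \eqref{eq:root} reaches $R=31$ for $7\times8\times30$ tensors, whereas \cite[Corollary 6.2]{BCO} reaches $R=9$.

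\subsection{Earlier results for the SFS-CPD}
For $I\times I\times K$ tensors, two further parameterizations give generic uniqueness of the SFS-CPD under either of the following conditions \cite[Propositions 1.12 and 1.13]{DD}:
\begin{align}
&2\le I\le K\le R, && r=R-K+1<I, && R\le\tfrac12(I-r)(I-r+1);\label{eq:old1}\\
&2\le K\le I\le R, && r=R-I+1<K, && R\le (I-r)(K-r).\label{eq:old2}
\end{align}
For large, nearly cubical complex tensors, stronger bounds are again available \cite{BC}.

\subsection{Contributions of the paper}

\subsubsection{A proof of the bound for the CPD}
Split the $R$ terms into a group of $r$ and a group of $K-1$. Some linear form $\ell(\mb c)$ vanishes on the second group. The bilinear forms $G(\mb a,\mb b)$ that vanish to second order on the first group have $(I-r)(J-r)$ free coefficients. By \eqref{eq:main}, this is enough to make $G$ vanish on the second group too. Then $\ell G$ has zero gradient at all $R$ terms, and hence, by Terracini's lemma, at each term of any competing decomposition. Exchanging one index between the groups identifies that term.

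Since the competing terms are treated separately, nothing has to be proved about the competing factor matrices. No permutation lemma, or substitute for it, is needed. Nor do we have to determine which combinations of frontal slices have low rank, which is the purpose of the dimension count in \cite{DD}.

Several ingredients are known. Lemma \ref{lem:terracini} is a form of Terracini's lemma \cite{Terracini}, and its use for uniqueness is due to Chiantini, Ciliberto, and Ottaviani; see \cite{CC} and \cite[Proposition 2.4]{CO}. Linear forms that annihilate $K-1$ columns of $\mb C$ go back to Kruskal \cite{Kruskal}. Splitting a hyperplane off a hypersurface with prescribed singular points is the idea of the Horace method \cite{Hirschowitz}. The closest argument that we know is that of Strassen \cite{Strassen} and of Bocci, Chiantini, and Ottaviani \cite[Theorem 6.1]{BCO}. The latter authors specialize all the $\mb c_i$ to one hyperplane and apply a generalized trisecant lemma. What we add is the choice of the forms $\ell G$ at the generic terms themselves, and the exchange argument that combines them.

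\subsubsection{Relaxed bounds for the SFS-CPD}
The same proof allows $R$ to be replaced by $K$ in the last inequality of \eqref{eq:old1}, and by $I$ in the last inequality of \eqref{eq:old2}.

\begin{proposition}\label{prop:sfs}
Generic uniqueness holds for the SFS-CPD of $I\times I\times K$ tensors of SFS-rank $R$ in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $2\le K\le R$, \ $r=R-K+1<I$, \ and \ $K\le\frac12(I-r)(I-r+1)$;
\item[\textup{(ii)}] $2\le K\le I\le R$, \ $r=R-I+1<K$, \ and \ $I\le(I-r)(K-r)$.
\end{itemize}
\end{proposition}

\begin{example}
For $8\times8\times10$ tensors, \eqref{eq:old1} reaches $R=12$ and case (i) reaches $R=13$. For $9\times9\times9$ tensors, \eqref{eq:old2} reaches $R=13$ and case (ii) reaches $R=14$.
\end{example}

We also recover the results for $K\ge R$ in \cite[Corollary 1.7 and Proposition 1.11]{DD}.

\begin{corollary}\label{cor:long}
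Let $R\le K$. The CPD is generically unique if $3\le I\le J\le R\le(I-1)(J-1)$, and the SFS-CPD is generically unique if $2\le R\le\frac12I(I-1)$.
\end{corollary}

\subsection{Organization of the paper}
Section \ref{sec:aux} proves three lemmas, and Section \ref{sec:cpd} deduces Proposition \ref{prop:cpd} from them. Section \ref{sec:sfs} treats the SFS-CPD, and Section \ref{sec:cor} proves Corollary \ref{cor:long}.

\section{Auxiliary results}\label{sec:aux}

\subsection{Vanishing gradients pass to every decomposition}
We use Jacobi's criterion (see, e.g., \cite{ER}): polynomials $g_1,\dots,g_k$ over $\F$ satisfy an identity $h(g_1,\dots,g_k)=0$ with a nonzero polynomial $h$ over $\F$ if and only if their gradients are linearly dependent at every point.

\begin{lemma}[Terracini]\label{lem:terracini}
Let $\varphi:\F^n\to\F^N$ be a polynomial map. Generic $\mb z_1,\dots,\mb z_R\in\F^n$ have the following property. If $\sum_{i=1}^R\varphi(\mb z_i')=\sum_{i=1}^R\varphi(\mb z_i)$, and if the gradient of a function $F=\mb w^T\varphi$, $\mb w\in\F^N$, vanishes at all the $\mb z_i$, then it vanishes at all the $\mb z_i'$.
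\end{lemma}

\begin{proof}
Put $\mb z=(\mb z_1,\dots,\mb z_R)$ and $f(\mb z)=\sum\varphi(\mb z_i)$, and let $Df$ be the Jacobian matrix of $f$. The row $\mb w^TDf(\mb z)$ lists the gradients $\nabla F(\mb z_i)$. So it suffices to show, for generic $\mb z$, that $f(\mb z')=f(\mb z)$ implies $\operatorname{range}Df(\mb z')\subseteq\operatorname{range}Df(\mb z)$.

Let $d$ be the maximal rank of $Df$, attained, say, by the first $d$ rows. By Jacobi's criterion, $f_1,\dots,f_d$ satisfy no nontrivial identity, while for each $j>d$ some nonzero polynomial $h_j(y_1,\dots,y_d,y_j)$ satisfies $h_j(f)=0$. Choose $h_j$ of least degree in $y_j$. This degree is positive, so minimality gives $(\partial h_j/\partial y_j)(f)\not\equiv0$. Hence, for generic $\mb z$, the $N-d$ vectors $\nabla h_j(f(\mb z))\in\F^N$ are linearly independent, and their annihilator $E$ has dimension $d$. Differentiating $h_j(f)=0$ shows that $\operatorname{range}Df(\mb z')\subseteq E$ whenever $f(\mb z')=f(\mb z)$. For $\mb z'=\mb z$ this inclusion is an equality, since $Df(\mb z)$ generically has rank $d$.
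\end{proof}

\subsection{Forms of full rank through generic points}
Part (ii) of the next lemma is needed only for the SFS-CPD.

\begin{lemma}\label{lem:form}
Let $p\le q$, and let $\mb u_1,\dots,\mb u_n\in\F^p$ and $\mb v_1,\dots,\mb v_n\in\F^q$ be generic.
\begin{itemize}
\item[\textup{(i)}] If $n<pq$, then some $\mb M\in\F^{p\times q}$ of rank $p$ satisfies $\mb u_i^T\mb M\mb v_i=0$ for all $i$.
\item[\textup{(ii)}] If $n<\frac12p(p+1)$, then some nonsingular symmetric $\mb M\in\F^{p\times p}$ satisfies $\mb u_i^T\mb M\mb u_i=0$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
After appending further generic vectors, we may assume that the linear system for $\mb M=(m_{kl})$ has exactly one more unknown than equations. Its signed maximal minors form a solution that depends polynomially on the vectors and is nonzero whenever the solution space is a line. It therefore suffices to find one choice of vectors for which the solution space is spanned by $[\mb I_p\ \mb 0]$. The leading $p\times p$ minor of our solution is then a nonzero polynomial. A complex choice will do, even if $\F=\mathbb R$.

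(i) Take the pairs $(\mb e_k,\mb e_l)$ of standard basis vectors with $k\ne l$, and the pairs $(\mb e_1+\mb e_k,\mb e_1-\mb e_k)$ with $2\le k\le p$. These $pq-1$ pairs force $m_{kl}=0$ for $k\neq l$, and then $m_{kk}=m_{11}$.

(ii) Take $\mb e_1\pm\sqrt{-1}\,\mb e_l$ for $l>1$, and $\mb e_k+\sqrt{-1}\,\mb e_l$ for $1<k<l$. These $\frac12p(p+1)-1$ vectors force $m_{1l}=0$ and $m_{ll}=m_{11}$, and then $m_{kl}=0$.
\end{proof}

\subsection{An exchange argument}
For $S\subseteq\{1,\dots,R\}$, let $\bar S$ be the complement of $S$, let $\mb U_S$ be the submatrix of $\mb U$ with columns indexed by $S$, and let $\spn{\mb U_S}$ be the span of these columns.

\begin{lemma}\label{lem:exchange}
Let $1\le r<R$. Let $\mb U$ have $R$ columns and $k_{\mb U}\ge r+1$, and let $\mb V\in\F^{(R-r+1)\times R}$ have $k_{\mb V}=R-r+1$.
\begin{itemize}
\item[\textup{(i)}] Suppose that nonzero vectors $\mb u$ and $\mb v$ satisfy
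\[
\mb u\in\spn{\mb U_S}\quad\text{or}\quad\mb v\in\spn{\mb V_{\bar S}}\qquad\text{for every $S$ with $|S|=r$.}
\]
Then there is an index $i$ such that $\mb u$ is a multiple of $\mb u_i$ and $\mb v$ is a multiple of $\mb v_i$.
\item[\textup{(ii)}] The matrices $\mb u_1\mb v_1^T,\dots,\mb u_R\mb v_R^T$ are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The vector $\mb v$ has a nonzero coordinate in the basis $\mb v_1,\dots,\mb v_{R-r+1}$, so $\mb v\notin\spn{\mb V_{\bar S}}$ for some $S$ with $|S|=r$. Hence $\mb u=\sum_{k\in S}\alpha_k\mb u_k$. Take any $i\in S$ with $\alpha_i\ne0$.

For $j\in\bar S$, let $S'$ be $S$ with $i$ replaced by $j$. The columns of $\mb U_{S\cup\{j\}}$ are independent, so $\mb u\notin\spn{\mb U_{S'}}$. Therefore $\mb v\in\spn{\mb V_{\overline{S'}}}$; that is, the coefficient of $\mb v_j$ is zero when $\mb v$ is expanded in the basis $\mb V_{\bar S\cup\{i\}}$. This holds for all $j\in\bar S$, so $\mb v$ is a multiple of $\mb v_i$. As $k_{\mb V}\ge2$, this can happen for only one $i$. Thus $\mb u=\alpha_i\mb u_i$.

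(ii) Let $\sum\lambda_i\mb u_i\mb v_i^T=\mb 0$ and $|S|=r$. Multiply by a vector $\mb x\ne\mb 0$ with $\mb V_{\bar S}^T\mb x=\mb 0$ to get $\sum_{i\in S}\lambda_i(\mb v_i^T\mb x)\mb u_i=\mb 0$. These $\mb u_i$ are independent, and $\mb v_i^T\mb x\neq0$ because $\mb V_{\bar S\cup\{i\}}$ is nonsingular. So $\lambda_i=0$ for $i\in S$, and $S$ was arbitrary.
\end{proof}

\section{Uniqueness of the CPD: proof of Proposition \ref{prop:cpd}}\label{sec:cpd}

Let $(\mb A,\mb B,\mb C)$ be generic and $\mathcal T=[\mb A,\mb B,\mb C]_R$. Then $k_{\mb A}=I>r$, $k_{\mb B}=J>r$, and $k_{\mb C}=K=R-r+1$. In particular, Lemma \ref{lem:exchange} applies to $(\mb U,\mb V)=(\mb A,\mb C)$.

\medskip\noindent\textbf{Step 1: A form with zero gradient at the given terms.}
Fix $S$ with $|S|=r$, so that $|\bar S|=K-1$. Choose $\mb P\in\F^{(I-r)\times I}$, $\mb Q\in\F^{(J-r)\times J}$, and $\mb x\in\F^K$ with
\[
\ker\mb P=\spn{\mb A_S},\qquad\ker\mb Q=\spn{\mb B_S},\qquad\ker\mb x^T=\spn{\mb C_{\bar S}}.
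\]
The maps $\mb P$ and $\mb Q$ are surjective, and by Cramer's rule they can be taken to be rational functions of $\mb A_S$ and $\mb B_S$ alone. So the family of $K-1$ pairs $(\mb P\mb a_i,\mb Q\mb b_i)$, $i\in\bar S$, depends rationally on $(\mb A,\mb B)$ and takes every possible value. It is therefore generic when $(\mb A,\mb B)$ is. Since $K-1<(I-r)(J-r)$, Lemma \ref{lem:form}(i) gives a matrix $\mb M$ of full row rank $I-r$ such that
\[
G(\mb a,\mb b)=(\mb P\mb a)^T\mb M(\mb Q\mb b)
\]
vanishes at $(\mb a_i,\mb b_i)$ for all $i\in\bar S$. Put $\ell(\mb c)=\mb x^T\mb c$ and $F_S=\ell G$. The gradient
\[
\nabla F_S=\ell\,\nabla G+G\,\nabla\ell
\]
vanishes at every $(\mb a_i,\mb b_i,\mb c_i)$. Indeed, for $i\in\bar S$ we have $\ell=G=0$. For $i\in S$ we have $\mb P\mb a_i=\mb 0$ and $\mb Q\mb b_i=\mb 0$, so $G=0$ and $\nabla G=\mb 0$. There are finitely many sets $S$, so generically all the forms $F_S$ exist at once.

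\medskip\noindent\textbf{Step 2: One term of another decomposition.}
Take any PD of $\mathcal T$ with at most $R$ terms, and let $\mb a\circ\mb b\circ\mb c$ be one of its terms. The form $F_S$ is trilinear, so it is a linear function of the outer product of its arguments. Apply Lemma \ref{lem:terracini} with $\varphi$ the outer product, padding the PD with zero triples if it is shorter than $R$. We find that $\nabla F_S(\mb a,\mb b,\mb c)=\mb 0$. In particular, the gradient with respect to $\mb b$ is
\[
(\mb x^T\mb c)\,\mb Q^T\mb M^T\mb P\mb a=\mb 0.
\]
Since $\mb Q^T$ and $\mb M^T$ are injective, $\mb P\mb a=\mb 0$ or $\mb x^T\mb c=0$. Thus
\begin{equation}\label{eq:alt}
\mb a\in\spn{\mb A_S}\quad\text{or}\quad\mb c\in\spn{\mb C_{\bar S}}\qquad\text{for every $S$ with $|S|=r$.}
\end{equation}
By Lemma \ref{lem:exchange}(i), the term equals $\mb a_i\circ\mb b'\circ\mb c_i$ for some index $i$ and some vector $\mb b'$.

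\medskip\noindent\textbf{Step 3: Collecting the terms.}
Adding up the terms with the same index gives $\mathcal T=\sum_{i=1}^R\mb a_i\circ\widehat{\mb b}_i\circ\mb c_i$, where $\widehat{\mb b}_i=\mb 0$ if $i$ does not occur. By Lemma \ref{lem:exchange}(ii), $\widehat{\mb b}_i=\mb b_i\ne\mb 0$ for all $i$. So all $R$ indices occur. Each occurs exactly once, as there are at most $R$ terms, and the term with index $i$ is $\mb a_i\circ\mb b_i\circ\mb c_i$.\qed

\section{Uniqueness of the SFS-CPD: proof of Proposition \ref{prop:sfs}}\label{sec:sfs}

Let $(\mb A,\mb C)$ be generic, and take an SFS-PD of $[\mb A,\mb A,\mb C]_R$ with at most $R$ terms. We now use Lemma \ref{lem:terracini} with $\varphi(\mb a,\mb c)=\mb a\circ\mb a\circ\mb c$. It applies to all forms that are quadratic in $\mb a$ and linear in $\mb c$.

\medskip\noindent\textbf{Case (i).}
Here $k_{\mb A}=\min(I,R)>r$ and $k_{\mb C}=K=R-r+1$. Repeat Step 1 with $\mb Q=\mb P$ and with the symmetric matrix $\mb M$ of Lemma \ref{lem:form}(ii), which exists because $K-1<\frac12(I-r)(I-r+1)$. The form
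\[
F_S(\mb a,\mb c)=(\mb x^T\mb c)\,(\mb P\mb a)^T\mb M(\mb P\mb a)
\]
has zero gradient at all $(\mb a_i,\mb c_i)$, and hence at each term $(\mb a,\mb c)$ of the SFS-PD. Its gradient with respect to $\mb a$ is $2(\mb x^T\mb c)\mb P^T\mb M\mb P\mb a$. Since $\mb P^T\mb M$ is injective, \eqref{eq:alt} holds, and Lemma \ref{lem:exchange} applies with $(\mb U,\mb V)=(\mb A,\mb C)$.

\medskip\noindent\textbf{Case (ii).}
Here $k_{\mb C}=K>r$ and $k_{\mb A}=I=R-r+1$. Repeat Step 1 with
\[
\ker\mb P=\spn{\mb C_S},\qquad\ker\mb Q=\spn{\mb A_S},\qquad\ker\mb x^T=\spn{\mb A_{\bar S}}.
\]
The $I-1<(K-r)(I-r)$ pairs $(\mb P\mb c_i,\mb Q\mb a_i)$, $i\in\bar S$, are generic, and Lemma \ref{lem:form}(i) gives $\mb M$ of full row rank $K-r$. The form
\[
F_S(\mb a,\mb c)=(\mb x^T\mb a)\,G,\qquad G=(\mb P\mb c)^T\mb M(\mb Q\mb a),
\]
has zero gradient at all $(\mb a_i,\mb c_i)$, and hence at each term $(\mb a,\mb c)$ of the SFS-PD:
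\[
(\mb x^T\mb a)\,\mb P^T\mb M\mb Q\mb a=\mb 0,\qquad
(\mb x^T\mb a)\,\mb Q^T\mb M^T\mb P\mb c+G\,\mb x=\mb 0.
\]
If $\mb x^T\mb a\ne0$, the first equation gives $G=0$, and the second then gives $\mb P\mb c=\mb 0$. So $\mb c\in\spn{\mb C_S}$ or $\mb a\in\spn{\mb A_{\bar S}}$ for every $S$ with $|S|=r$, and Lemma \ref{lem:exchange} applies with $(\mb U,\mb V)=(\mb C,\mb A)$.

\medskip
In both cases every term is a multiple of some $\mb a_i\circ\mb a_i\circ\mb c_i$, and the matrices $\mb a_i\mb c_i^T$ are linearly independent. Step 3 with $\mb B=\mb A$ completes the proof.\qed

\section{Proof of Corollary \ref{cor:long}}\label{sec:cor}

By Proposition \ref{prop:cpd} with $r=1$, the first $R$ frontal slices of a generic $[\mb A,\mb B,\mb C]_R$ form a tensor of rank $R$ with a unique CPD. The matrices $\mb a_i\mb b_i^T$ are linearly independent, since otherwise one term could be absorbed into the others. Any PD of the whole tensor with at most $R$ terms restricts to that CPD. After permutation and scaling it therefore has the form $[\mb A,\mb B,\widehat{\mb C}]_R$, and independence gives $\widehat{\mb C}=\mb C$. For the SFS-CPD, take $\mb B=\mb A$ and use Proposition \ref{prop:sfs}(i) with $r=1$.\qed

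\section{Conclusion}
The generic bounds of \cite{DD} all follow from one construction, in which the numerical hypothesis serves to make a linear system underdetermined. The argument is specific to generic tensors. The longer route through \cite{PartI,PartII} remains useful for other purposes: it gives criteria for individual tensors, and it can exclude nonsymmetric decompositions of an SFS-tensor.

\end{document}
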